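\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\H{\mathrm{H}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\def\Sr{\mathfrak{S}_r}
\def\calM{\mathcal{M}}
\def\calQ{\mathcal{Q}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\bG{\overline{G}}
\def\bB{\overline{B}}
\def\bT{\overline{T}}
\def\bQ{\overline{Q}}
\def\gr{\mathrm{gr}}
\def\sgn{\mathrm{sgn}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the purity conjecture for twisted character varieties}
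\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a conjecture of Hausel and Rodriguez-Villegas, recently established by Schiffmann and Vasserot: the graded dimension of the pure cohomology of the twisted character variety of genus $g$ is given by a Kac polynomial of the $g$-loop quiver. We compare the character variety directly with a smooth quiver variety, by moving the eigenvalues of the monodromy towards $1$ and taking a logarithm. This bounds each pure Betti number from below. The known middle Betti number forces all these bounds to be equalities. The argument makes no use of P=W, BPS Lie algebras or derived geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================================================================
\section{Introduction}
%=====================================================================

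\subsection{The purity conjecture}
Fix integers $g\geqslant2$, $r\geqslant1$ and $d$ prime to $r$. Put $G=GL_r(\C)$ and $\zeta=e^{2\pi id/r}\in G$. Writing elements of $G^{2g}$ as $a=(a_1,b_1,\dots,a_g,b_g)$, set
$$m(a)=\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1},\qquad M=M^B(r,d)=m^{-1}(\zeta)/\!\!/G .$$
The twisted character variety $M$ is smooth and affine of dimension $2N$, where $N=(g-1)r^2+1$, see \cite{HRV}. All cohomology groups have rational coefficients. The pure part of $\H^*(M)$ is the subring $\bigoplus_jW_j\H^j(M)$. It lies in even degrees, because $\H^*(M)$ is of Hodge-Tate type \cite[\S1.5]{Me25}.

We denote by $A_r(q)=A_{S_g,r}(q)$ the Kac polynomial of the $g$-loop quiver $S_g$ in dimension $r$, that is, the number of isomorphism classes of its absolutely indecomposable $r$-dimensional representations over $\mathbb F_q$. The following statement was conjectured in \cite{HRV} and first proved by Schiffmann and Vasserot \cite{SV}.

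\begin{theorem}\label{thm:main}
We have
$$\sum_k\dim W_{2k}\H^{2k}(M^B(r,d))\,q^k=q^NA_r(q^{-1}).$$
\end{theorem}

Dually, the pure part of $\H_c^*(M)$ has graded dimension $q^NA_r(q)$.

The proof in \cite{SV} passes to Higgs bundles by the P=W theorem. It changes their degree to zero by the $\chi$-independence of BPS cohomology and a stacky P=C theorem. It then reaches a singular quiver stack by Davison's neighborhood theorem, and proves a generation theorem for the BPS Lie algebra of that stack. Our purpose is to replace this chain by an elementary comparison between smooth varieties.

\subsection{Main ideas of the proof}
Let $R$ be the cohomology ring of the classifying space of the diagonal torus of $PGL_r$. Let $\Lambda=R^{\Sr}$ be the subring of symmetric elements, and let $\Delta\in R$ be the product of the positive roots. For a generic diagonal matrix $\xi$ of trace zero, consider the quiver variety
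$$Q=\Big\{(x_i,y_i)\in\mathfrak{gl}_r^{2g}\;;\;\sum_i[x_i,y_i]=\xi\Big\}\Big/\text{conjugation by diagonal matrices}.$$
Elements $f\in\Lambda$ and $h\in R$ define tautological classes $f|_M\in\H^*(M)$ and $h|_Q\in\H^*(Q)$. The heart of the paper is the following implication.

\begin{proposition}\label{prop:key}
If $f\in\Lambda$ and $f|_M=0$, then $(\Delta f)|_Q=0$.
\end{proposition}

We use the varieties $M_t$ of local systems on the punctured surface with an invariant flag at the puncture, the ordered eigenvalues of the monodromy being given by a diagonal matrix $t$. There are three steps.

\smallskip\noindent\textit{Step $1$.} The flag bundle of $M$ is a submanifold of $M_\zeta$ with class $\pm\Delta$. So $\Delta f$ vanishes on $M_\zeta$.

\smallskip\noindent\textit{Step $2$.} The cohomology of $M_t$ is locally constant on the connected set of generic $t$. So $\Delta f$ vanishes on $M_t$ for $t=\exp(\eps^2\xi)$ with $\eps\neq0$ small.

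\smallskip\noindent\textit{Step $3$.} Under the substitution $a_i=e^{\eps x_i}$, $b_i=e^{\eps y_i}$, the equation $m(a)=\exp(\eps^2\xi)$ tends to the equation of $Q$ as $\eps\to0$. The vanishing of a class is a closed condition, so $\Delta f$ vanishes on $Q$.

\smallskip
The space $(\Delta\Lambda)|_Q$ is the sign component of $\H^*(Q)$, whose graded dimension is given by $A_r$. Hence Proposition~\ref{prop:key} yields the inequality $\geqslant$ in Theorem~\ref{thm:main}, coefficient by coefficient. The opposite inequality holds at $q=1$ by the curious Hard Lefschetz theorem and the value of the middle Betti number of $M$.

Apart from standard Hodge theory and invariant theory, we quote three groups of published results. These are the description of $\H^*(Q)$ in \cite{HLRV11,HLRV13}, the curious Hard Lefschetz theorem \cite{Me25}, and the Poincar\'e polynomial of $M$ \cite{Sch,Me20}. They are stated as Theorems~\ref{thm:HLRV}, \ref{thm:CHL} and \ref{thm:Betti}. The last two serve only for the count at $q=1$, as their counterparts do in \cite{SV}. Two further known facts are needed, namely tautological generation for $Q$ and the local constancy of Step~2. We prove both in full in the appendices.

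\subsection{Some corollaries}
The proof describes the pure part as a ring.

\begin{corollary}\label{cor:ring}
The map $f\mapsto f|_M$ induces a graded ring isomorphism
$$\Lambda/\{f\;;\;(\Delta f)|_Q=0\}\cong\bigoplus_kW_{2k}\H^{2k}(M).$$
\end{corollary}

In particular the ideal of relations does not depend on $d$. We also recover the fact that the pure part is generated by tautological classes, see \cite{HRV,MN21}.

\subsection{Relation to earlier work}
The outer frame of the argument is taken from \cite{SV}: a graded lower bound is obtained near a trivial object, and is matched with an ungraded count. The auxiliary flag, the variation of the eigenvalues, and the relation between $\H^*(M)$ and a sign component come from Mellit \cite{Me25}, who builds on Letellier \cite{Le}. Corollary~\ref{cor:quiver}, which combines \cite{MN18} with \cite{HLRV13}, appears in the work of Davison and Hennecart \cite{DH} on preprojective BPS cohomology. Step~1 is a smooth analog of their flag correspondence. The prediction that quiver varieties govern the pure part is discussed in \cite{HLRV11}, and the quadratic local model behind Step~3 goes back to Goldman and Millson \cite{GM}. Appendix~\ref{app:A} specializes the method of McGerty and Nevins \cite{MN18}, and Appendix~\ref{app:B} condenses an argument of \cite{Me25}. What we add is Proposition~\ref{prop:key}, and the observation that it suffices.

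\subsection{Plan of the paper}
The two families of varieties are defined in \S\ref{sec:families}. The facts we need about their cohomology are collected in \S\S\ref{sec:quiver},\ref{sec:character}. Proposition~\ref{prop:key} is proved in \S\ref{sec:key} and Theorem~\ref{thm:main} in \S\ref{sec:proof}.

%=====================================================================
\section{Two families of smooth varieties}\label{sec:families}
%=====================================================================

\subsection{Irreducible tuples}
Let $B=TU\subset G$ be the group of upper triangular matrices, with $T$ diagonal and $U$ unipotent. Let $\g,\n$ be the Lie algebras of $G,U$, and put $\nu=\dim\n=r(r-1)/2$. We write $\bG,\bB,\bT$ for the quotients by the scalars. For $x=(x_1,\dots,x_{2g})\in\g^{2g}$ we put $y_i=x_{g+i}$ and
$$\mu(x)=\sum_{i=1}^g[x_i,y_i].$$

A tuple of matrices is \emph{irreducible} if it preserves no subspace other than $0$ and $\C^r$. We use two standard facts. First, $\bG$ acts freely and properly on the irreducible tuples in $G^{2g}$ or in $\g^{2g}$, and the quotient map is an algebraic principal bundle. Second, the maps $m\colon G^{2g}\to SL_r$ and $\mu\colon\g^{2g}\to\mathfrak{sl}_r$ are submersions at irreducible tuples. Indeed, the orthogonal in $\g$ of the image of the differential, for the trace form, is the commutant of the tuple.

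\subsection{The families}
Below, $I$ runs over the nonempty proper subsets of $\{1,\dots,r\}$. Set $T_1=T\cap SL_r$ and
\begin{align*}
T^\circ&=\Big\{t\in T_1\;;\;\prod_{j\in I}t_j\neq1\text{ for all }I\Big\},\\
\ft^\circ&=\Big\{\xi\in\operatorname{Lie}T_1\;;\;\text{the $\xi_j$ are distinct and }\sum_{j\in I}\xi_j\neq0\text{ for all }I\Big\}.
\end{align*}
Elements of $T^\circ$ may have repeated entries. Since $d$ is prime to $r$, we have $\zeta\in T^\circ$. The set $T^\circ$ is Zariski open in the torus $T_1$, hence connected.

If $m(a)\in T^\circ U$ then $a$ is irreducible, because $m(a)$ has determinant $1$ on any subspace preserved by $a$. Using the trace, we see in the same way that $x$ is irreducible if $\mu(x)\in\ft^\circ$. We therefore have smooth morphisms of smooth varieties
\begin{align*}
\pi&\colon\calM=m^{-1}(T^\circ U)/\bB\to T^\circ,&&\text{with fibers } M_t=m^{-1}(tU)/\bB,\\
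\rho&\colon\calQ=\mu^{-1}(\ft^\circ)/\bT\to\ft^\circ,&&\text{with fibers } Q_\xi=\mu^{-1}(\xi)/\bT.
\end{align*}
Both have relative dimension $2gr^2-(r^2-1)-(r-1)=2(N+\nu)$. We fix $\xi\in\ft^\circ$ and abbreviate $Q=Q_\xi$.

\subsection{Tautological classes}
We have $R=\H^*_{\bT}(\mathrm{pt})=\H^*_{\bB}(\mathrm{pt})$, the polynomial ring on the simple roots, and $\Lambda=R^{\Sr}=\H^*_{\bG}(\mathrm{pt})$. Let $R_k$ and $\Lambda_k$ be the parts of polynomial degree $k$, hence of cohomological degree $2k$. Then $\Delta\in R_\nu$, and the antisymmetric part of $R$ is $\Delta\Lambda$.

If $X$ is the base of a principal bundle with group $\bT$ or $\bB$, we write $h|_X$ for the characteristic class attached to $h\in R$. We use the same notation for $\bG$-bundles and $h\in\Lambda$. By \cite[III, \S9.1]{De}, characteristic classes of algebraic bundles are pure, so that
\begin{equation}\label{eq:tautpure}
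\Lambda_k|_M\subseteq W_{2k}\H^{2k}(M).
\end{equation}

The next lemma requires no properness.

\begin{lemma}\label{lem:family}
Let $p\colon X\to S$ be a submersion of complex manifolds of relative dimension $n$, and let $c\in\H^j(X)$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item The set of $s\in S$ such that $c|_{X_s}\neq0$ is open.
\item If the sheaves $R^ip_!\Q$ are locally constant, then the spaces $\H^j(X_s)$ form a local system, dual to $R^{2n-j}p_!\Q$, and $s\mapsto c|_{X_s}$ is a flat section of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Cup product with $c$ and integration along the fibers give morphisms of sheaves
$$R^{2n-j}p_!\Q\to R^{2n}p_!\Q\to\Q_S.$$
The stalk of the composite at $s$ is the element $c|_{X_s}$ of $\H^j(X_s)=\H_c^{2n-j}(X_s)^\vee$. This proves (b). A germ with nonzero image extends to a local section whose image is a nonzero constant. This proves (a).
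\end{proof}

%=====================================================================
\section{The cohomology of the quiver variety}\label{sec:quiver}
%=====================================================================

Conjugation by permutation matrices defines an action of $\Sr$ on $\calQ$, for which $\rho$ is equivariant. The following theorem is due to Hausel, Letellier and Rodriguez-Villegas.

\begin{theorem}\label{thm:HLRV}\hfill
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item The mixed Hodge structure on $\H^*(Q)$ is pure.
\item The sheaves $R^i\rho_!\Q$ are constant. Thus $\Sr$ acts on $\H^i_c(Q)=\Gamma(\ft^\circ,R^i\rho_!\Q)$.
\item The sign components satisfy $A_r(q)=\sum_i\dim\H_c^{2i}(Q)^{\sgn}\,q^{i-N-\nu}$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Thm.~1.3.1]{HLRV11}. Part (b) is \cite[Thm.~2.3 and its proof]{HLRV13}, which rests on \cite{Maf}. Part (c) is \cite[Cor.~1.6]{HLRV13} for the quiver $S_g$.

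We also need the following form of the Kirwan surjectivity theorem of \cite{MN18}. It is deduced from Theorem~\ref{thm:HLRV}(a) in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:kirwan}
The map $R\to\H^*(Q)$, $h\mapsto h|_Q$ is surjective.
\end{proposition}

\begin{corollary}\label{cor:quiver}
We have $\sum_k\dim\big((\Delta\Lambda_k)|_Q\big)\,q^k=q^NA_r(q^{-1})$.
\end{corollary}

\begin{proof}
Identify $\H^*(Q)$ with the space of flat sections of the constant local system $\xi'\mapsto\H^*(Q_{\xi'})$. The resulting action of $\Sr$ is Poincar\'e dual to that of Theorem~\ref{thm:HLRV}(b). By Lemma~\ref{lem:family}(b), the restriction $\H^*(\calQ)\to\H^*(Q)$ sends $c$ to the section $\xi'\mapsto c|_{Q_{\xi'}}$, so it is equivariant. The map $R\to\H^*(\calQ)$ is equivariant as well, because $\bT\rtimes\Sr$ acts on $\mu^{-1}(\ft^\circ)$.

Taking sign components in Proposition~\ref{prop:kirwan}, we get $(\Delta\Lambda_k)|_Q=\H^{2k+2\nu}(Q)^\sgn$ for all $k\in\mathbb Z$. This space is dual to $\H_c^{2i}(Q)^\sgn$ for $i=2N+\nu-k$. By Theorem~\ref{thm:HLRV}(c), its dimension is the coefficient of $q^{N-k}$ in $A_r(q)$.
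\end{proof}

%=====================================================================
\section{The cohomology of the character variety}\label{sec:character}
%=====================================================================

\subsection{Variation of the eigenvalues}
The following fact is due to Mellit \cite[\S1.5]{Me25}. It is derived from the Bruhat decomposition in Appendix~\ref{app:B}.

\begin{proposition}\label{prop:constant}
The sheaves $R^i\pi_!\Q$ are locally constant on $T^\circ$.
\end{proposition}

\subsection{The total dimension of the pure part}
We state the curious Hard Lefschetz theorem in its Poincar\'e dual form.

\begin{theorem}[{\cite[Thm.~1.5.3]{Me25}}]\label{thm:CHL}
For $j,l\geqslant0$ there is an isomorphism
$$\gr^W_{2N-2l}\H^j(M,\C)\cong\gr^W_{2N+2l}\H^{j+2l}(M,\C).$$
\end{theorem}

Following \cite{HRV}, define rational functions $\mathbb H_n(z,w)$ by
\begin{equation}\label{eq:HRV}
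\sum_{n\geqslant1}\mathbb H_n(z,w)\,s^n=(z^2-1)(1-w^2)\Log\sum_\lambda s^{|\lambda|}\prod_{\square\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}.
\end{equation}
Here $\lambda$ runs over all partitions, $a$ and $l$ are the arm and leg lengths of $\square$, and $\Log$ is the plethystic logarithm.

\begin{theorem}[{\cite{Sch}, \cite[\S1]{Me20}}]\label{thm:Betti}
The function $\mathbb H_r$ is a Laurent polynomial, and
$$\sum_j\dim\H^j_c(M)\,(-w)^j=w^{2N}\,\mathbb H_r(1,w).$$
\end{theorem}

\begin{corollary}\label{cor:total}
We have $\sum_k\dim W_{2k}\H^{2k}(M)\leqslant\dim\H^{2N}(M)=A_r(1)$.
\end{corollary}

\begin{proof}
Since $M$ is affine, only the terms with $k\leqslant N$ occur. Since $M$ is smooth, we have $W_{2k}\H^{2k}(M)=\gr^W_{2k}\H^{2k}(M)$. By Theorem~\ref{thm:CHL} with $l=N-k$, this space has the same dimension as $\gr^W_{4N-2k}\H^{2N}(M)$. Summing over $k$ gives the inequality.

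Each term of \eqref{eq:HRV} is regular along $w=0$, so $\mathbb H_r\in\Q[z^{\pm1},w]$. At $w=0$ and $z^2=q$, the right hand side of \eqref{eq:HRV} becomes
$$(q-1)\Log\sum_\lambda s^{|\lambda|}\,q^{(g-1)\sum_i\lambda_i^2}\prod_i\prod_{j=1}^{\lambda_i-\lambda_{i+1}}(1-q^{-j})^{-1}.$$
This is $\sum_nA_n(q)s^n$ by Hua's formula \cite{Hua}. Hence $\mathbb H_r(1,0)=A_r(1)$. By Theorem~\ref{thm:Betti} this number is $\dim\H_c^{2N}(M)=\dim\H^{2N}(M)$.
\end{proof}

%=====================================================================
\section{Degeneration around the trivial local system}\label{sec:key}
%=====================================================================

\subsection{Adding a flag}

\begin{lemma}\label{lem:flag}
If $f\in\Lambda$ and $f|_M=0$, then $(\Delta f)|_{M_t}=0$ for all $t\in T^\circ$.
\end{lemma}

\begin{proof}
The map $m^{-1}(\zeta U)\to\n$, $a\mapsto\zeta^{-1}m(a)-1$ is a $\bB$-equivariant submersion. It defines a section, transverse to zero, of the vector bundle on $M_\zeta$ associated with the $\bB$-module $\n$. The Euler class of this bundle is $\pm\Delta|_{M_\zeta}$. The zero locus of the section is $F=m^{-1}(\zeta)/\bB$. Let $\iota\colon F\to M_\zeta$ be the closed embedding and $p\colon F\to M$ the projection. The projection formula gives
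$$\pm(\Delta f)|_{M_\zeta}=\iota_*(f|_F)=\iota_*p^*(f|_M)=0.$$
By Proposition~\ref{prop:constant} and Lemma~\ref{lem:family}(b), the classes $(\Delta f)|_{M_t}$ form a flat section of a local system on the connected space $T^\circ$. This section vanishes at $\zeta$, hence everywhere.
\end{proof}

\subsection{Taking the logarithm}

\begin{lemma}\label{lem:log}
If $h\in R$ and $h|_{M_t}=0$ for all $t\in T^\circ$, then $h|_Q=0$.
\end{lemma}

\begin{proof}
For $(\eps,x)\in\C\times\g^{2g}$ put $e^{\eps x}=(e^{\eps x_1},e^{\eps y_1},\dots,e^{\eps x_g},e^{\eps y_g})\in G^{2g}$. Expanding the exponentials, we find
\begin{equation}\label{eq:expansion}
m(e^{\eps x})=1+\eps^2\mu(x)+O(\eps^3).
\end{equation}
Let $\Omega$ be the open set of pairs $(\eps,x)$ such that $x$ is irreducible and all eigenvalues of $m(e^{\eps x})$ have argument in $(-\pi/r,\pi/r)$. On $\Omega$ the principal logarithm of $m(e^{\eps x})$ is holomorphic and $\bG$-equivariant. Its trace lies in $2\pi i\mathbb Z$ and has imaginary part in $(-\pi,\pi)$, so it is zero. By \eqref{eq:expansion}, the formula
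$$\mu_\eps(x)=\eps^{-2}\log m(e^{\eps x})$$
extends to a holomorphic map $\Omega\to\mathfrak{sl}_r$ with $\mu_0=\mu$.

Let $\Omega'\subseteq\Omega$ be the open subset where the differential of $\mu_\eps$ with respect to $x$ is surjective. It is $\bG$-stable and contains $\{0\}\times\mu^{-1}(\xi)$. The group $\bT$ acts freely and properly on $\Omega'$. Hence
$$X=\{(\eps,x)\in\Omega'\;;\;\mu_\eps(x)=\xi\}/\bT$$
is a complex manifold, and $\eps\colon X\to\C$ is a submersion with $X_0=Q$.

For small $\eps\neq0$, the matrix $t=\exp(\eps^2\xi)$ lies in $T^\circ$, because $\sum_{j\in I}\xi_j\neq0$ for all $I$. The $\bT$-equivariant map $x\mapsto e^{\eps x}$ then induces a map $X_\eps\to M_t$, which pulls $h|_{M_t}$ back to $h|_{X_\eps}$. So $h|_{X_\eps}=0$ for all small $\eps\neq0$. Applying Lemma~\ref{lem:family}(a) to the homogeneous components of $h|_X$, we get $h|_{X_0}=0$.
\end{proof}

Proposition~\ref{prop:key} follows from Lemma~\ref{lem:flag} and Lemma~\ref{lem:log} with $h=\Delta f$.

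%=====================================================================
\section{Proof of the purity conjecture}\label{sec:proof}
%=====================================================================

Write $q^NA_r(q^{-1})=\sum_k\kappa_kq^k$. By \eqref{eq:tautpure}, Proposition~\ref{prop:key} and Corollary~\ref{cor:quiver}, in this order, we have
\begin{equation}\label{eq:chain}
\dim W_{2k}\H^{2k}(M)\;\geqslant\;\dim\big(\Lambda_k|_M\big)\;\geqslant\;\dim\big((\Delta\Lambda_k)|_Q\big)\;=\;\kappa_k
\end{equation}
for every $k$. By Corollary~\ref{cor:total}, the sum over $k$ of the left hand sides is at most $A_r(1)=\sum_k\kappa_k$. So both inequalities in \eqref{eq:chain} are equalities for every $k$. This proves Theorem~\ref{thm:main}.

The first equality says that $f\mapsto f|_M$ maps $\Lambda$ onto the pure part. The second says that the implication in Proposition~\ref{prop:key} is an equivalence. This proves Corollary~\ref{cor:ring}.\qed

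\appendix

%=====================================================================
\section{Tautological generation for $Q$}\label{app:A}
%=====================================================================

We prove Proposition~\ref{prop:kirwan}. As in \cite{Mar,MN18}, we write the diagonal as a Chern class. The compactification by graded representations is the one devised in \cite{MN18}, reduced to three degrees.

Put $n=\dim Q$ and identify $\bT$ with $\{t\in T\,;\,t_1=1\}$. Then $Q$ carries line bundles $L_1=\calO,L_2,\dots,L_r$, and endomorphisms $x_1,\dots,x_{2g}$ of $V=\bigoplus_jL_j$. The ring $R|_Q$ is generated by the classes $c_1(L_j)$.

\subsection{A compactification}
Consider the quiver with vertices $\ell_1,\dots,\ell_r,0,1,2$ and the following arrows. There is one arrow $\ell_j\to0$ for each $j$. There are $2g+1$ arrows $z,x'_1,\dots,x'_{2g}$ from $0$ to $1$, and $2g+1$ arrows with the same names from $1$ to $2$. We take representations of dimension $1$ at each $\ell_j$ and of dimension $r$ at $0,1,2$. For a subrepresentation $S$, let $s_0,s_1,s_2$ be its dimensions at $0,1,2$, let $s$ be the sum of its dimensions at the $\ell_j$, and put
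$$\theta(S)=(r+1)(s_2-s_0)+s_0-s.$$
A representation is $\theta$-semistable if $\theta(S)\geqslant0$ for all $S$. This implies that
\begin{equation}\label{eq:ss}
\text{each arrow $\ell_j\to0$ is injective, and $s_2\geqslant s_0$ for every subrepresentation.}
\end{equation}

A point of $Q$ defines the representation $L_j\subset V\to V\to V$ with $z=1$ and $x_i'=x_i$. Its subrepresentations satisfy $s\leqslant s_0\leqslant s_2$. If $\theta(S)=0$, then $s=s_0=s_2$ and $S_0$ is preserved by $x$, so $S$ is zero or everything. Hence this representation is $\theta$-stable.

The dimension vector is indivisible, so we may choose a small generic perturbation of $\theta$. By \cite[Props.~4.3, 5.3]{Ki}, the stable representations for the perturbed parameter have a projective fine moduli space $P$. They include all $\theta$-stable representations, and they are all $\theta$-semistable. We normalize the universal family to be trivial at $\ell_1$.

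Choose a smooth projective variety $\bQ$ containing $Q$ as a dense open subset, such that the morphism $Q\to P$ extends to $\bQ$. Pulling back the universal family, we get vector bundles and maps
$$L'_j\subset V'_0\to V'_1\to V'_2,\qquad L'_1=\calO,$$
on $\bQ$, which extend the family on $Q$ and satisfy \eqref{eq:ss} at every point. By density we have
\begin{equation}\label{eq:relations}
zx'_i=x'_iz,\qquad \sum_{i=1}^g(x'_iy'_i-y'_ix'_i)=\xi_jz^2\ \text{ on }L'_j,
\end{equation}
where $y'_i=x'_{g+i}$.

Let $Q'\supseteq Q$ be the open set where both maps $z$ are invertible. Over $Q'$, identify $V'_0,V'_1,V'_2$ by means of $z$. Then the $L'_j$ are eigenlines of $\mu(x')$ for the distinct eigenvalues $\xi_j$. This gives a morphism $Q'\to Q$ which is the identity on $Q$. By density the composite $Q'\to Q\subseteq Q'$ is the identity, so $Q'=Q$.

\begin{lemma}\label{lem:hom}
Let $(p,p')\in Q\times\bQ$. Take the fiber of $V$ at $p$ and the fibers of the $V'_k$ at $p'$. Suppose we are given one of the following:
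\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=8mm]
\item a nonzero map $\phi\colon V\to V'_0$ with $x'_i\phi=z\phi x_i$ for all $i$;
\item a nonzero map $\psi\colon V'_2\to V$ with $\psi x'_i=x_i\psi z$ for all $i$.
\end{enumerate}
Then $p'=p$, and the given map is a scalar.
\end{lemma}

\begin{proof}
In case (a), the spaces $(\phi V,z\phi V,z^2\phi V)$, with zero at the $\ell_j$, form a subrepresentation. By \eqref{eq:ss}, the maps $\phi,z\phi,z^2\phi$ have the same kernel. This kernel is preserved by $x$, since $z\phi x_i=x'_i\phi$. As $x$ is irreducible, it is zero.

In case (b), the spaces $(\ker\psi z^2,\ker\psi z,\ker\psi)$ form a subrepresentation. By \eqref{eq:ss}, the maps $\psi,\psi z,\psi z^2$ have the same image. This image is preserved by $x$, so it is $V$.

In both cases the given map and both maps $z$ are invertible. Thus $p'\in Q$, and the given map intertwines $x$ and $x'$. It therefore commutes with $\xi$, so it is diagonal and $p'=p$. It is a scalar by Schur's lemma.
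\end{proof}

\subsection{Proof of Proposition~\ref{prop:kirwan}}
On $Q\times\bQ$ consider the maps of vector bundles
$$E_0=\bigoplus_j\Hom(L_j,L'_j)\xrightarrow{\ \sigma\ }E_1=\Hom(V,V'_1)^{2g}\xrightarrow{\ \tau\ }E_2=\Hom(V,V'_2),$$
$$\sigma(\phi)=(x'_i\phi-z\phi x_i)_i,\qquad
\tau(\eta)=\sum_{i=1}^g\big(x'_i\eta_{g+i}-z\eta_{g+i}x_i-y'_i\eta_i+z\eta_iy_i\big).$$
Here $E_0$ is a subbundle of $\Hom(V,V'_0)$ by \eqref{eq:ss}. By \eqref{eq:relations} we have $\tau\sigma(\phi)=\mu(x')\phi-z^2\phi\,\mu(x)=0$.

At each point, the nonzero elements of $\ker\sigma$ are maps as in Lemma~\ref{lem:hom}(a). The nonzero elements of the annihilator of the image of $\tau$, for the trace pairing, are maps as in Lemma~\ref{lem:hom}(b). So both spaces vanish off the graph $\Gamma$ of the inclusion $Q\subseteq\bQ$, and on $\Gamma$ both consist of the scalars.

Write $E_0=\calO e\oplus E'_0$, where $e$ is the unit section of $\Hom(L_1,L'_1)$ and $E'_0$ is the sum of the other summands. Then $\sigma$ is injective on every fiber of $E'_0$. The map $(\tau,z^2e)\colon E_1\oplus\calO\to E_2$ is surjective on every fiber, because $\tr(z^2e)=1$ on $\Gamma$. Hence
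$$E=\ker(\tau,z^2e)/\sigma(E'_0)$$
is a vector bundle of rank $2gr^2+1-r^2-(r-1)=n$. Its section $\sigma(e)$ vanishes exactly on $\Gamma$, which has codimension $n$. So $c_n(E)$ is a combination, with positive coefficients, of the classes of all the connected components of $\Gamma$.

These coefficients define an invertible element $u\in\H^0(Q)$, and we have
$$\mathrm{pr}_{1*}\big(c_n(E)\cup\mathrm{pr}_2^*\gamma\big)=u\cdot\gamma|_Q,\qquad\gamma\in\H^*(\bQ).$$
Since $E=E_1-E_0'-E_2+\calO$ in $K$-theory, the class $c_n(E)$ is a polynomial in the $c_1(L_j)$ with coefficients in $\H^*(\bQ)$. So the left hand side lies in $R|_Q$. On the other hand, the image of $\H^j(\bQ)\to\H^j(Q)$ is $W_j\H^j(Q)$ by \cite[II, Cor.~3.2.17]{De}, and this is $\H^j(Q)$ by Theorem~\ref{thm:HLRV}(a). Thus $R|_Q\supseteq u\,\H^*(Q)=\H^*(Q)$.\qed

%=====================================================================
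\section{Local constancy in the eigenvalues}\label{app:B}
%=====================================================================

We prove Proposition~\ref{prop:constant}. The idea, due to Mellit \cite{Me25}, is to cut the family into pieces on which the map to $T_1$ comes from a surjective homomorphism of tori.

\subsection{Conventions}
Call a morphism of varieties $\varphi\colon Y\to SL_r$ \emph{good} if, for the induced map $p\colon\varphi^{-1}(T^\circ U)\to T^\circ$, all the sheaves $R^ip_!\Q$ are locally constant. Local systems are stable under kernels, cokernels and extensions. This gives the first of the following rules, and the other two are clear.
\begin{enumerate}[label=(R\arabic*),leftmargin=11mm]
\item If $\varphi$ is good on a closed subvariety and on its complement, then it is good.
\item If $Y'\to Y$ is a locally trivial bundle of affine spaces, then $\varphi$ is good if and only if its pullback to $Y'$ is good.
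\item Goodness is unaffected by multiplying $\varphi$ on either side by a morphism $Y\to U$.
\end{enumerate}

Let $\calN\subset G$ be the group of monomial matrices. For a transposition $\beta=(i\,j)$, let $C_\beta\cong\C^*$ be the set of matrices which are antidiagonal of determinant $1$ in the block $\{i,j\}$ and agree with the identity elsewhere. We consider pairs $(D,\delta)$ of the form
\begin{equation}\label{eq:D}
D=C_{\beta_1}\times\dots\times C_{\beta_k}\times D_0,\qquad\delta(c_1,\dots,c_k,a)=c_1\cdots c_k\,m(a),
\end{equation}
where $k\geqslant0$ and $D_0$ is a connected component of $\calN^{2g}$.

\subsection{Lemmas}

\begin{lemma}\label{lem:torus}
The map $\delta\colon D\to SL_r$ is good.
\end{lemma}

\begin{proof}
We may assume that $\delta(D)$ meets $T^\circ U$. Since $\delta(D)$ is a connected subset of $\calN$, it then lies in $T_1$ and meets $T^\circ$. Let $K\subseteq\Sr$ be the subgroup generated by the permutations underlying the $c_j,a_i,b_i$. If $K$ preserves a subset $I$, then the $I$-block of $\delta$ has determinant $1$. Since $\delta(D)$ meets $T^\circ$, the group $K$ is transitive.

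The variety $D$ is isomorphic to a torus. Like any morphism of varieties between tori, $\delta\colon D\to T_1$ is a translate of a homomorphism. It is enough to prove that it is surjective, for then it is a topological fiber bundle. So let $\chi$ be a character of $T$ which is constant on $\delta(D)$. We show that $\chi$ is $K$-invariant. By transitivity it is then a power of the determinant, hence trivial on $T_1$, as required.

Write ${}^nt=ntn^{-1}$ and $\chi^n(t)=\chi({}^nt)$. We go through the factors $c_j$ and $a_ib_ia_i^{-1}b_i^{-1}$ of $\delta$ from left to right, assuming that $\chi$ is fixed by all the permutations in the earlier factors. If varying the current factor multiplies it on the left by $t'\in T$, it follows that $\chi(t')=1$.

For the factor $c_j$, we can take for $t'$ any value of the coroot attached to $\beta_j$. So $\beta_j$ fixes $\chi$. For a factor $aba^{-1}b^{-1}$, the substitutions $a\mapsto at$ and $b\mapsto bt$ give $t'={}^at\,({}^{ab}t)^{-1}$ and $t'={}^{ab}t\,({}^{aba^{-1}}t)^{-1}$. Therefore
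$$\chi^a=\chi^{ab}=\chi^{aba^{-1}}=(\chi^a)^{a^{-1}}=\chi,$$
so that $a$ and $b$ fix $\chi$.
\end{proof}

\begin{lemma}\label{lem:word}
Let $(D,\delta)$ be as in \eqref{eq:D}, and let $n,n_1,\dots,n_l\colon D\to\calN$ be morphisms with $nn_1\cdots n_l=\delta$. Then the map
$$\varphi=n\,u_1n_1\,u_2n_2\cdots u_ln_l\colon D\times U^l\to SL_r$$
is good.
\end{lemma}

\begin{proof}
Let $w,w_1,\dots,w_l$ be the permutations underlying $n,n_1,\dots,n_l$. We argue by induction on $l+\sum_i\operatorname{length}(w_i)$, for all $D$ at once. The case $l=0$ is Lemma~\ref{lem:torus}. Note that a $U$-valued factor which stands just before $u_i$ and does not depend on $u_i$ can be absorbed into $u_i$ by a change of variable. At either end of the word it can be dropped by (R3).

If $w_1=1$, write $u_1n_1=n_1(n_1^{-1}u_1n_1)$ and absorb the bracket. By (R2) we are reduced to the shorter word $(nn_1)u_2n_2\cdots u_ln_l$.

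Otherwise choose a simple root $\alpha$ with $w_1^{-1}\alpha<0$. Let $s$ be the permutation matrix of the corresponding transposition, and let $e_{\pm\alpha}\colon\C\to G$ be the root subgroups. Write $n_1=sn'_1$. The permutation underlying $n'_1$ is shorter than $w_1$, and ${n'_1}^{-1}e_\alpha(\C)n'_1\subseteq U$. Consider the word
$$\varphi'=n\,e_\alpha(\lambda)\,s\,u'_1n'_1\,u_2n_2\cdots u_ln_l,\qquad\lambda\in\C,\ u'_1\in U.$$
Writing $u'_1=v\,e_\alpha(\lambda')$ with $v\in U\cap sUs$, we get
$$e_\alpha(\lambda)\,s\,u'_1n'_1=\big(e_\alpha(\lambda)\,svs\big)\,n_1\,\big({n'_1}^{-1}e_\alpha(\lambda')\,n'_1\big).$$
The first bracket identifies the space of pairs $(\lambda,v)$ with $U$, and the second bracket can be absorbed. By (R2), it is therefore enough to prove that $\varphi'$ is good.

If $w\alpha>0$, then $ne_\alpha(\lambda)\in Un$. By (R2) and (R3) we are reduced to the word $(ns)u'_1n'_1u_2n_2\cdots u_ln_l$, which is good by induction.

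If $w\alpha<0$, the locus $\lambda=0$ gives this same word. By (R1) it remains to treat the locus $\lambda\neq0$. There we have
$$e_\alpha(\lambda)=e_{-\alpha}(\lambda^{-1})\,c(\lambda)\,e_{-\alpha}(\lambda^{-1}),\qquad
c(\lambda)=\begin{pmatrix}0&\lambda\\-\lambda^{-1}&0\end{pmatrix}\in C_s.$$
Both $n\,e_{-\alpha}(\C)\,n^{-1}$ and $s\,e_{-\alpha}(\C)\,s$ lie in $U$. So we may replace $\varphi'$ by the word $(cns)u'_1n'_1u_2n_2\cdots u_ln_l$, where $c=n\,c(\lambda)\,n^{-1}$. Taking $c$ as a variable in place of $\lambda$ identifies $\C^*\times D$ with $C_{wsw^{-1}}\times D$. The product of the monomial letters is now $c\,\delta$, which is again of the form \eqref{eq:D}. So this word is good by induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:constant}}
We first show that $m\colon G^{2g}\to SL_r$ is good. By (R1) we may restrict to a product of Bruhat cells. The multiplication $U\times wT\times U\to BwB$ is a bundle of affine spaces. So by (R2) we may write the two entries of each commutator as $v_1av_2$ and $v_3bv_4$, where the $v_j$ run over $U$ and $a,b$ run over fixed components of $\calN$. The commutator becomes
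$$v_1\,a\,(v_2v_3)\,b\,(v_4v_2^{-1})\,a^{-1}\,(v_1^{-1}v_4^{-1})\,b^{-1}\,v_3^{-1}.$$
The map $(v_j)\mapsto(v_1,v_2v_3,v_4v_2^{-1},v_1^{-1}v_4^{-1})$ is an automorphism of the variety $U^4$. We make this change of variables in each commutator. Then, going from left to right, we absorb each final factor $v_3^{-1}$ into the first variable of the next commutator, and we drop the last one. The result is a word as in Lemma~\ref{lem:word}, with $k=0$, $n=1$ and $l=4g$. So $m$ is good.

It remains to divide $Z=m^{-1}(T^\circ U)$ by $\bB$. The map $Z\to Z/U$ is a bundle of affine spaces, so it only shifts the sheaves in question. The map $Z/U\to\calM$ is a tower of principal $\C^*$-bundles. Let $X'\to X$ be one of them, and let $p',p$ be the maps to $T^\circ$. The Gysin sequence reads
$$R^ip'_!\Q\to R^{i-2}p_!\Q\to R^ip_!\Q\to R^{i+1}p'_!\Q\to R^{i-1}p_!\Q.$$
If all the $R^ip'_!\Q$ are locally constant, then so are all the $R^ip_!\Q$, by induction on $i$. Descending the tower proves the proposition.\qed

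\end{document}
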